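# A calculable dark matter mass from two-sector leptogenesis with $A_4$ symmetry and spontaneous CP violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-sector leptogenesis produces baryons and dark matter (DM) in the decays of the same right-handed neutrinos (RHNs). It normally leaves the ratio of their number densities, and hence the DM mass, undetermined. We show that the ratio can be calculated in a variant of the $A_4$ scotogenic model of Das, Ganguly and Mishra. The flavor symmetry makes the dark coupling of the RHNs parallel to their electron coupling. For two nearly degenerate RHNs and strong washout, we solve the kinetic equations in closed form. The size of the CP violation cancels from the ratio, and the Yukawa couplings affect it only logarithmically. One flavor parameter remains, which we fix from oscillation data. With a single spontaneous phase we obtain a normally ordered solution with lightest mass $7.3$ meV, $m_{\beta\beta}\simeq0.5$ meV and $\cos\delta_{CP}\simeq-4.4(\sin^2\theta_{23}-\frac12)$. Both relic densities are reproduced for an RHN mass of $10$ TeV instead of $10^{10}$ GeV. The summed mass of the two dark particles stays within $0.4$–$1.5$ GeV when the dark and visible decay rates are varied by factors of 100 and 10. The price is a tuned relative RHN mass splitting of a few times $10^{-10}$.

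## 1 Introduction

Neutrino masses, the baryon asymmetry of the universe (BAU) and DM all call for physics beyond the Standard Model (SM). The densities $\Omega_{\rm DM}h^2=0.120$ and $\Omega_bh^2=0.0224$ [1] differ by a factor of only $5.36$, which suggests a common origin. Two-sector leptogenesis [2] provides one, but it accommodates DM masses from keV to 10 TeV. It was noted in Ref. [2] that the overall size of the couplings cancels in strong washout. The ratio of asymmetries still depends on the arbitrary relative couplings of each sector to different RHNs.

Later realizations also allow wide ranges: a few GeV to a TeV with an inert doublet [3], and 100 MeV to 39 TeV in a Dirac seesaw [4] (see also [5]). A scan of a resonant modular $S_4$ model at $10^7$ GeV gives $0.1$–$2$ GeV, with a free portal coupling controlling the ratio of CP asymmetries [6]. Closest in outcome to the present work, Takahashi and Wada [7] obtain a mass of order $0.1$–$100$ GeV that depends logarithmically on the dark coupling. Their mechanism needs a rolling majoron background. A fixed ratio also follows from a mirror copy of the SM [8] or from a shared charge [9, 10].

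Our starting point is the work of Das, Ganguly and Mishra [11], who added a dark sector to an $A_4$ scotogenic model with spontaneous CP violation [12, 13]. They report DM masses of $0.8$–$10$ GeV at $M_1\sim10^{10}$ GeV for three selected pairs of CP asymmetries. Oscillation data are used there only to bound the size of the neutrino mass matrix. We cannot take over their benchmark, for two reasons. Its RHN mass ratios $a,b=|1\pm\kappa e^{i\phi}|$ obey $|b-a|\le2$, which excludes the quoted $a\simeq10^{-2}$, $b\simeq10^2$. Its yields also have $Y/\epsilon\ge0.019$, over four times the equilibrium RHN abundance.

Here we show that the Yukawa structure of Ref. [11] contains a stronger result. In the resonant regime [14] it fixes the ratios of all four chemical potentials, three leptonic and one dark. Purely thermal leptogenesis then determines the DM mass through Eq. (3.9).

Section 2 describes the model, and section 3 solves the kinetic equations. Section 4 fits the oscillation data and evaluates the DM mass. We conclude in section 5, and the appendices contain the supporting derivations.

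## 2 The Model

The visible sector contains the SM Higgs doublet $\Phi$, an inert doublet $\eta$, three RHNs and two flavons $\chi,\chi'$. The dark sector contains a Dirac fermion $\Psi$ and a scalar $S$. The charges are listed in Table 1, where $\omega=e^{2\pi i/3}$.

| | $L_e,L_\mu,L_\tau$ | $e_R,\mu_R,\tau_R$ | $N_R$ | $\chi$ | $\chi'$ | $\Phi$ | $\eta$ | $S$ | $\Psi$ |
|---|---|---|---|---|---|---|---|---|---|
| $A_4$ | $1,1',1''$ | $1,1',1''$ | 3 | 3 | 3 | 1 | 1 | 1 | 1 |
| $Z_2$ | + | + | − | + | + | + | − | − | + |
| $Z_3$ | $\omega$ | $\omega$ | 1 | 1 | $\omega^2$ | 1 | 1 | $\omega$ | 1 |
| $U(1)_D$ | 0 | 0 | 0 | 0 | 0 | 0 | 0 | −1 | +1 |

*Table 1: Fields and charges.*

We depart from Ref. [11] in two ways. The triplet $\chi$ is real and has a general alignment. The scalar $S$ is complex and the dark parity is enlarged to $U(1)_D$, which forbids a Majorana mass for $\Psi$. The charged-lepton Yukawa couplings are diagonal, and the remaining terms are

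$$
\begin{aligned}
-\mathcal L={}&\sum_\alpha\frac{y'_\alpha}{\Lambda}\bar L_\alpha\tilde\eta\,(\chi'^*N_R)_{\mathbf 1_\alpha}+\frac{\lambda_D}{\Lambda}\bar\Psi_LS^*(\chi'^*N_R)_{\mathbf 1}+m_\Psi\bar\Psi_L\Psi_R\\
&+\frac M2(\overline{N_R^c}N_R)_{\mathbf 1}+\frac{\lambda_\chi}2(\overline{N_R^c}N_R)_{\mathbf 3_s}\!\cdot\chi+\frac{\lambda_5}2(\Phi^\dagger\eta)^2+{\rm h.c.}
\end{aligned}\tag{2.1}
$$

A parity $\Psi_R\to-\Psi_R$, broken softly by $m_\Psi$, excludes a second dark Yukawa coupling. As in Ref. [11], the flavons are heavy, higher operators are dropped, and $\langle\chi'\rangle=v'(1,1,1)$. We write $\lambda_d=\lambda_Dv'/\Lambda$.

### 2.1 Spontaneous CP violation from a real flavon

All couplings are real, and CP exchanges the second and third components of each triplet [13]. Any alignment $\langle\chi\rangle=w$ follows from the potential

$$V=\lambda(\chi\cdot\chi-w\cdot w)^2+m^2(\chi_1-w_1)^2+m^2(\chi_2+\chi_3-w_2-w_3)^2 ,\tag{2.2}$$

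which conserves CP and breaks $A_4$ softly. We neglect couplings between $\chi$ and $\chi'$. The two minima, $(w_1,w_2,w_3)$ and $(w_1,w_3,w_2)$, are CP conjugates. With $v_k=\lambda_\chi w_k$, the only CP phase is $\phi=\arg[(v_1+\omega v_2+\omega^2v_3)^3]$.

### 2.2 Heavy neutrino masses and couplings

The RHN mass matrix is

$$M_R=\begin{pmatrix}M&v_3&v_2\\v_3&M&v_1\\v_2&v_1&M\end{pmatrix}.\tag{2.3}$$

It has real orthonormal eigenvectors $o_i$ with eigenvalues $M_ie^{i\theta_i}$. This remains true if the $v_k$ share a phase, so the vacuum of Ref. [11] is covered too. In the mass basis the couplings are

$$h_{\alpha i}=y_\alpha V_{\alpha i},\qquad h_{Di}=y_DV_{ei},\qquad V_{\alpha i}=(U_\omega o_i)_\alpha e^{-i\theta_i/2}.\tag{2.4}$$

The rows of $\sqrt3\,U_\omega$ are $(1,1,1)$, $(1,\omega,\omega^2)$ and $(1,\omega^2,\omega)$, and $y_\alpha=\sqrt3\,y'_\alpha v'/\Lambda$. We define $y_D^2=\frac32\lambda_d^2$, which includes a factor $\frac12$ because the dark final state is not a doublet. With $\hat e=(1,1,1)/\sqrt3$, we parametrize

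$$o_1\cdot\hat e=\sqrt q\cos\beta,\qquad o_2\cdot\hat e=-\sqrt q\sin\beta,\qquad o_3\cdot\hat e=\sqrt p,\qquad q=1-p.\tag{2.5}$$

Our explicit solution has eigenvalues $M_1(1,-1,u)$ with $u>1$, up to a tiny splitting of the first two. Appendix A shows that such a matrix can be brought to the form (2.3) exactly when

$$G\equiv8q\left[p(u-\cos2\beta)^2+\sin^22\beta\right]-\left[qu+(1+p)\cos2\beta\right]^2-4p\sin^22\beta=0.\tag{2.6}$$

### 2.3 Light neutrino mass matrix

For heavy RHNs the one-loop mass matrix [12] is

$$(m_\nu)_{\alpha\beta}=\frac{\lambda_5v^2}{16\pi^2}\sum_i\frac{h_{\alpha i}h_{\beta i}}{M_i}\ell_i,\qquad \ell_i=\ln\frac{M_i^2}{\bar m_\eta^2}-1 .\tag{2.7}$$

Here $v=174$ GeV, and $\ln\bar m_\eta^2$ is the mean of $\ln x$ between the squared masses of the two neutral inert scalars. Setting $y_e=\sqrt r\,y$ and $y_{\mu,\tau}=ye^{\pm t}$ gives

$$m_\nu=e^{tZ}U_\omega\,(m_0PWP)\,U_\omega^Te^{tZ},\qquad W=o_1o_1^T-o_2o_2^T+\rho\,o_3o_3^T,\tag{2.8}$$

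where $Z={\rm diag}(0,1,-1)$, $P=1+(\sqrt r-1)\hat e\hat e^T$, and

$$m_0=\frac{\lambda_5v^2y^2\ell_1}{16\pi^2M_1},\qquad\rho=\frac1u\left(1+\frac{2\ln u}{\ell_1}\right).\tag{2.9}$$

At $t=0$ the mixing matrix is $U_\omega$ times a real orthogonal matrix. This is known to give $\theta_{23}=\pi/4$ and $\delta_{CP}=\pm\pi/2$ [15, 16]. For given $\ell_1$, Eq. (2.6) leaves five parameters, as many as there are measured angles and mass splittings.

## 3 Asymmetric dark matter and BAU in the resonant regime

Let $a=e,\mu,\tau,D$ label the decay channels of the pair $N_{1,2}$. Decays into particles are described by the matrices $(\Gamma_a^+)_{ij}=M_1h_{ai}^*h_{aj}/16\pi$, and decays into antiparticles by $\Gamma_a^-=(\Gamma_a^+)^T$. We define

$$\Gamma_a=\frac{M_1}{8\pi}\left(|h_{a1}|^2+|h_{a2}|^2\right),\qquad J_a=\frac{M_1}{8\pi}{\rm Im}(h_{a1}^*h_{a2}),\qquad\sigma_a=\frac{J_a}{\Gamma_a}.\tag{3.1}$$

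Then $|\sigma_a|\le\frac12$ and $\Gamma_a^+-\Gamma_a^-=-J_a\tau_2$, where $\tau_k$ are the Pauli matrices.

The couplings $y_a$ cancel in $\sigma_a$. To evaluate it, let $\zeta_\alpha=(U_\omega o_1)_\alpha^*(U_\omega o_2)_\alpha$. Since the $o_i$ are real, $\zeta_e$ is real and $\zeta_\tau=\zeta_\mu^*$. Unitarity gives $\sum_\alpha\zeta_\alpha=0$, so ${\rm Re}\,\zeta_\mu=-\zeta_e/2$. The real and imaginary parts of the $\mu$ row span the plane normal to $\hat e$, so $|{\rm Im}\,\zeta_\mu|=\frac12|(o_1\times o_2)\cdot\hat e|=\frac12\sqrt p$. Finally, $|V_{\alpha1}|^2+|V_{\alpha2}|^2$ equals $q$ for $e$ and $(1+p)/2$ for $\mu,\tau$. With $\vartheta=(\theta_1-\theta_2)/2$ this yields

$$\sigma_e=\sigma_D=-\tfrac12\sin2\beta\sin\vartheta,\qquad\sigma_{\mu,\tau}=\frac{-q\,\sigma_e\pm\sqrt p\cos\vartheta}{1+p}.$$

The last term vanishes in our vacuum, where $\vartheta=-\pi/2$. It also vanishes in that of Ref. [11], where $p=0$. In both cases

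$$\boldsymbol\sigma=\sigma_e\left(1,\,-\frac{1-p}{1+p},\,-\frac{1-p}{1+p},\,1\right).\tag{3.2}$$

We now show that the plasma is driven along this vector. We use the standard density matrix equations, with Maxwell–Boltzmann statistics in the collision terms, as is appropriate for $z=M_1/T\gg1$. Let $\xi_\alpha=(\mu_{L_\alpha}+\mu_\eta)/T$ and $\xi_D=(\mu_\Psi+\mu_S)/T$. A mode of energy $E$ obeys

$$\dot\varrho=\frac{M_1}E\left(-i[\hat M,\varrho]-\tfrac12\{\Gamma,\varrho\}+e^{-E/T}\sum_a\left(\Gamma_a^+e^{\xi_a}+\Gamma_a^-e^{-\xi_a}\right)\right).\tag{3.3}$$

Here $\hat M=\frac12\Delta M\,\tau_3$ with $\Delta M=M_1-M_2$, and $\Gamma=\sum_a(\Gamma_a^++\Gamma_a^-)=\Gamma_0+\Gamma_{12}\tau_1+\Gamma'\tau_3$.

Write $\varrho=e^{-E/T}(1+\delta)$ with $\delta=\delta_0+\delta_k\tau_k$. When both eigenvalues of $\Gamma$ greatly exceed the Hubble rate $H$, $\delta$ is small and $\dot\delta$ can be dropped. This is the strong washout approximation of Ref. [17]. Because $d(E/T)/dt=zHM_1/E$, the energy cancels, and the components of Eq. (3.3) become

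$$
\begin{aligned}
\Gamma_0\delta_0+\Gamma_{12}\delta_1+\Gamma'\delta_3&=zH,&\qquad\Gamma_0\delta_3+\Gamma'\delta_0&=0,\\
\Delta M\,\delta_2+\Gamma_0\delta_1+\Gamma_{12}\delta_0&=0,&\Gamma_0\delta_2-\Delta M\,\delta_1&=-\textstyle\sum_bJ_b\xi_b .
\end{aligned}
$$

Eliminating $\delta_0,\delta_1,\delta_3$ gives

$$\delta_2=-\frac{\Gamma_0}{\mathcal D}\Big(\Delta M\,\Gamma_{12}\,zH+\det\Gamma\sum_bJ_b\xi_b\Big),\qquad\mathcal D=\Gamma_0^2\det\Gamma+\Delta M^2\,\Gamma_{11}\Gamma_{22}.\tag{3.4}$$

Let $n_a=T^3x_a/6$ be the densities of $L_\alpha-B/3$ and of $\Psi$ number. Summing decays and inverse decays over modes and spins gives

$$\dot n_a+3Hn_a=-\frac{T^3}{\pi^2}z^2K_1(z)\,(2J_a\delta_2+\Gamma_a\xi_a),\tag{3.5}$$

where $K_1$ is a modified Bessel function. Fast reactions impose $x=\mathcal C\xi$. Appendix D gives $\mathcal C_{\alpha\beta}=3\delta_{\alpha\beta}-\frac4{27}$, $\mathcal C_{DD}=1$ and $\mathcal C_{\alpha D}=0$.

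After inserting Eq. (3.4), the source is proportional to $J_a$ and the washout matrix is

$$R_{ab}=\Gamma_a\delta_{ab}-fJ_aJ_b,\qquad f=2\Gamma_0\det\Gamma/\mathcal D .$$

It satisfies $R\boldsymbol\sigma=(1-\gamma)J$ with $\gamma=f\sum_a\Gamma_a\sigma_a^2$. Using $\sum_a\Gamma_a=2\Gamma_0$ and $\det\Gamma\le\Gamma_{11}\Gamma_{22}$, we find $\gamma\le\Gamma_0^2/(\Gamma_0^2+\Delta M^2)<1$, so $R$ is positive definite. With $H=H_1/z^2$, Eq. (3.5) becomes

$$\frac{dx}{dz}=z^3K_1(z)\,A\left(\frac{\mathcal E}z\,\mathcal C\boldsymbol\sigma-x\right),\qquad A=\frac{6R\,\mathcal C^{-1}}{\pi^2H_1},\qquad\mathcal E=\frac{2\Gamma_0\Gamma_{12}\,\Delta M\,H_1}{(1-\gamma)\,\mathcal D}.\tag{3.6}$$

The chemical potentials thus relax to $\mathcal E\boldsymbol\sigma/z$ for every value of $\Delta M/\Gamma_0$.

The matrix $A$ is constant, and it is self-adjoint and positive in the scalar product $x^T\mathcal C^{-1}x'$. Define $F(z)=\int_z^\infty s^3K_1(s)\,ds$. An asymmetry present at $z_0$ is multiplied by $e^{-AF(z_0)}$, and is erased if all eigenvalues of $A$ are large. The final asymmetries are then

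$$x(\infty)=\mathcal E\,g(A)\,\mathcal C\boldsymbol\sigma,\qquad g(X)=X\int_0^\infty z^2K_1(z)\,e^{-XF(z)}dz.\tag{3.7}$$

The function $g(X)$ is the mean of $1/z$ at freeze-out, and it falls only as $1/\ln X$ [18]. Suppose its values on the spectrum of $A$ lie within $\bar g\pm\Delta g$. Self-adjointness then implies that $x(\infty)$ differs from $\mathcal E\bar g\,\mathcal C\boldsymbol\sigma$ by a relative amount of at most $\Delta g/\bar g$ in norm. In this sense the couplings affect the direction of $x(\infty)$ only logarithmically.

Both $\Psi$ and $S$ are stable, and $U(1)_D$ gives them equal asymmetries. Once their symmetric parts have annihilated, the relevant mass is $m_{\rm DM}=m_\Psi+m_S$. The yields are

$$Y_D=\frac{15}{4\pi^2g_*}\,x_D,\qquad Y_B=-\frac8{23}\,\frac{15}{4\pi^2g_*}\sum_\alpha x_\alpha .\tag{3.8}$$

The factor $\mathcal E\sigma_e$, which contains the resonance and the size of the CP violation, cancels in their ratio. We arrive at the main formula,

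$$\boxed{\,m_{\rm DM}=\frac8{23}\,\frac{\Omega_{\rm DM}}{\Omega_b}\,m_p\left|\frac{\sum_\alpha[g(A)\,\mathcal C\boldsymbol\sigma]_\alpha}{[g(A)\,\mathcal C\boldsymbol\sigma]_D}\right|\,}\tag{3.9}$$

with $\boldsymbol\sigma$ given by Eq. (3.2). If all channels froze out together, this would equal $4.5\,|1-3p|/(1+p)$ GeV. The different freeze-out times matter numerically, and we keep them below.

## 4 Result

All numbers in this section are evaluated from the closed expressions above and in the appendices. We take $M_1=10$ TeV and $\bar m_\eta=200$ GeV, so that $\ell_1=6.824$. The inputs are the normal-ordering best-fit values of NuFit 7.0, in its variant with IceCube atmospheric data [19]:

$$\sin^2\theta_{12}=0.3039,\quad\sin^2\theta_{13}=0.0224,\quad\Delta m^2_{21}=74.51\ {\rm meV}^2,\quad\Delta m_{31}^2=2514\ {\rm meV}^2 .$$

We first set $t=0$ and give the light eigenvalues $m_i$ the signs $(-,+,+)$. Appendix B expresses every model parameter through the inputs and $m_1$. Only $G=0$ remains to be solved, and Table 2 shows that $G$ changes sign.

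| $m_1$ (meV) | $1/r$ | $m_0$ (meV) | $\rho$ | $p$ | $\cos2\beta$ | $u$ | $G$ |
|---|---|---|---|---|---|---|---|
| −7.30 | 58.64 | 94.70 | 0.2888 | 0.0587 | −0.330 | 5.121 | −0.36 |
| −7.32 | 57.52 | 94.01 | 0.2906 | 0.0596 | −0.333 | 5.080 | +0.04 |
| −7.40 | 53.46 | 91.48 | 0.2977 | 0.0632 | −0.346 | 4.929 | +1.50 |

*Table 2: Parameters that reproduce the four inputs with a degenerate RHN pair.*

The root lies at $m_1=-7.318$ meV, where

$$p=0.0595,\quad r=0.01735,\quad\cos2\beta=-0.333,\quad u=5.084,\quad m_0=94.1\ {\rm meV}.\tag{4.1}$$

It corresponds to $M=1.695M_1$ and $(v_1,v_2,v_3)=(1.154,-1.021,-2.691)M_1$, or the CP conjugate, with $|\phi|=77^\circ$. We have not proved that this is the only solution, and the predictions below refer to it.

For $t\ne0$, Appendix C gives

$$\sin^2\theta_{23}=\tfrac12+0.85\,t,\qquad\cos\delta_{CP}=-4.4\left(\sin^2\theta_{23}-\tfrac12\right),\tag{4.2}$$

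while Eq. (4.1) changes only at order $t^2$. Linear correlations of this type were found for other deformations in Ref. [16]. The mass predictions are $\sum|m_i|=69$ meV and $m_{\beta\beta}=0.48$ meV.

We choose $t=0.06$ and the vacuum with $\sin\delta_{CP}<0$. Then $\sin^2\theta_{23}=0.55$, inside the $1\sigma$ range $0.465$–$0.556$. The phase is $\delta_{CP}=257^\circ$, above the best fit of $207^\circ$ but inside the $3\sigma$ range $117^\circ$–$406^\circ$ [19]. The mass sum slightly exceeds the DESI 95% limit for $\Lambda$CDM, 64 meV, and satisfies the limit for evolving dark energy, 163 meV [20].

We turn to the relic densities. With $g_*=118.25$, which includes the dark photon introduced below, $H_1=1.48\times10^{-10}$ GeV. Eq. (2.9) gives $y^2=7.19\times10^{-10}/\lambda_5$. At $t=0$ the rates are

$$\Gamma_e/H_1=31.6/\lambda_5,\qquad\Gamma_{\mu,\tau}/H_1=1024/\lambda_5 .$$

Eq. (3.9) is even in $t$, so these values suffice. We also take $|\Delta M|\gg\Gamma_0$, which is checked below, and drop $f$. The dark channel then decouples, with eigenvalue $X_D=6\Gamma_D/\pi^2H_1=2.3\times10^{12}\lambda_d^2$. On $(x_e,\,x_\mu+x_\tau)$ the matrix $A$ acts as

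$$\frac6{207\pi^2H_1}\begin{pmatrix}73\,\Gamma_e&4\,\Gamma_e\\8\,\Gamma_\mu&77\,\Gamma_\mu\end{pmatrix},$$

with eigenvalues $X_-=6.73/\lambda_5$ and $X_+=231.7/\lambda_5$.

Write $\sum_\alpha x_\alpha=\mathcal E\sigma_e[c_-g(X_-)-c_+g(X_+)]$. The weights do not depend on the function $g$, so they can be found by replacing it with $1$ and with $X$:

$$c_--c_+=\frac{23}9\,\frac{3p-1}{1+p},\qquad c_-X_--c_+X_+=\frac6{\pi^2H_1}\left(\Gamma_e-\frac{2q}{1+p}\Gamma_\mu\right).$$

This gives $c_-=2.789$ and $c_+=4.770$, and Eq. (3.9) becomes

$$m_{\rm DM}=1.75\ {\rm GeV}\times\frac{\mathcal V}{g(X_D)},\qquad\mathcal V=4.770\,g\!\left(\frac{231.7}{\lambda_5}\right)-2.789\,g\!\left(\frac{6.73}{\lambda_5}\right).\tag{4.3}$$

Table 3 follows from the values of $g$ in Appendix E. A hundredfold change in the dark decay rate changes the mass by a factor of $1.7$.

| $\lambda_5$ | $\mathcal V$ | $X_D=10$ | $X_D=100$ | $X_D=1000$ |
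|---|---|---|---|---|
| 1 | 0.028 | 0.41 (19) | 0.56 (16) | 0.70 (5) |
| 0.3 | 0.049 | 0.73 (10) | 0.99 (10) | 1.23 (6) |
| 0.1 | 0.058 | 0.86 (4) | 1.17 (4) | 1.45 (3) |

*Table 3: $m_{\rm DM}$ in GeV. In parentheses is the value of $|\Delta M|/\Gamma_0$ that gives $Y_B=8.7\times10^{-11}$ at $t=0.06$.*

The absolute size of the BAU fixes $\Delta M$. To first order in $t$,

$$\Gamma_{ii}=\frac{M_1}{8\pi}\left[y^2+(y_e^2+y_D^2-y^2)(o_i\cdot\hat e)^2\right],\qquad|\Gamma_{12}|=\frac{M_1}{8\pi}\,2|t|\sqrt p\,y^2 .\tag{4.4}$$

Both asymmetries therefore require a non-maximal $\theta_{23}$. With $|\sigma_e|=0.4715$, Eq. (3.8) gives $|Y_B|=5.27\times10^{-4}\,\mathcal V\,|\mathcal E|$. The sign of $\Delta M$ is chosen to make $Y_B$ positive.

As an example, take $\lambda_5=0.3$ and $\lambda_d=6.6\times10^{-6}$, so that $X_D=100$. Then $(\Gamma_{11},\Gamma_{22},|\Gamma_{12}|)=(4510,2590,189)H_1$. A splitting $|\Delta M|=3.4\times10^4H_1=5.0\times10^{-10}M_1$ gives $|\mathcal E|=3.4\times10^{-6}$, and

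$$Y_B=8.7\times10^{-11},\qquad|Y_D|=4.4\times10^{-10},\qquad\Omega_{\rm DM}h^2=0.12\ \text{ for }\ m_{\rm DM}=0.99\ {\rm GeV}.\tag{4.5}$$

The approximations can be checked throughout Table 3.

- Both eigenvalues of $\Gamma$ exceed $700H_1$, as needed to drop $\dot\delta$.
- Any asymmetry present at $z=3$ is reduced by at least $e^{-6.7F(3)}\simeq10^{-7}$. Freeze-out occurs at $z\simeq8$–$16$, when $N_3$ is absent.
- The freeze-out temperatures, $0.6$–$1.3$ TeV, lie above sphaleron decoupling and far below the equilibration temperature of the electron Yukawa coupling [21].
- Off-shell scatterings are negligible because $\Gamma_0^2/M_1H_1<10^{-5}$ [2]. Vertex contributions are suppressed by $\Delta M/M_1$.
- Since $\gamma<0.1$, dropping $f$ changes the eigenvalues of $A$ by less than 10%.

The two terms of $\mathcal V$ partly cancel, so a 1% error in their ratio changes the mass by 5–14%. Including thermal corrections to $\mathcal C$ and to the sphaleron factor, we estimate an accuracy of 20–30% for Table 3. Loop corrections to $M_R$ shift $\Delta M$ and mix $N_{1,2}$ by a real rotation. This changes the splitting required for the BAU, but leaves $\Gamma_a$ and $J_a$, and hence Eq. (4.3), unchanged.

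We have assumed that the dark sector shares the SM temperature and that its symmetric part annihilates. A small Higgs portal and a gauged $U(1)_D$ with a light massive dark photon can achieve this, as in Ref. [2]. For $\alpha_D=10^{-4}$ and masses near $0.5$ GeV, $\langle\sigma v\rangle\simeq\pi\alpha_D^2/m^2\sim10^{-24}\ {\rm cm^3/s}$, well above the thermal value. The inert scalar is underabundant at this mass and decays to $\nu\Psi S$, so it adds at most a fraction $m_{\rm DM}/m_\eta\sim1\%$ to $\Omega_{\rm DM}$. We have not analyzed the experimental bounds on the dark photon.

## 5 Conclusion

In the $A_4$ scotogenic model, the same flavon contraction couples the RHNs to the electron doublet and to the dark sector. Together with the real eigenvectors of $M_R$, this fixes the ratios of all chemical potentials generated by a nearly degenerate RHN pair. The DM mass then follows from Eq. (3.9), whatever the initial conditions and the size of the CP violation.

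We gave a solution with one spontaneous phase that fits current oscillation data and both relic densities at $M_1=10$ TeV. Over the couplings of Table 3 it predicts $m_\Psi+m_S=0.4$–$1.5$ GeV. The result needs strong washout in the dark channel, and the RHN degeneracy is tuned rather than protected by a symmetry. The solution would be excluded by a CP-conserving $\delta_{CP}$, by a firm limit on the neutrino mass sum below 69 meV, or by a neutrinoless double beta decay signal with $m_{\beta\beta}$ of a few meV or more.

## Appendix A: The flavon constraint

Eq. (2.3) is the general real symmetric matrix with equal diagonal entries. Choose an orthonormal basis $(\hat e,a,b)$ with $o_3=\sqrt p\,\hat e+\sqrt q\,a$. With $l=\sqrt q\,\hat e-\sqrt p\,a$, we have $o_1=l\cos\beta+b\sin\beta$ and $o_2=-l\sin\beta+b\cos\beta$. In units of $M_1$, the components of $M_R$ combine into

$$
\begin{aligned}
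Q_1&=M_{ea}+iM_{eb}=\sqrt{pq}\,(u-\cos2\beta)+i\sqrt q\sin2\beta,\\
Q_2&=\tfrac12(M_{aa}-M_{bb})+iM_{ab}=\tfrac12[qu+(1+p)\cos2\beta]-i\sqrt p\sin2\beta .
\end{aligned}
$$

The $A_4$ basis vectors are $\hat e/\sqrt3+\sqrt{2/3}\,(a\cos\varphi_k+b\sin\varphi_k)$, with $\varphi_k=\varphi+2\pi k/3$. Changing $\varphi$ only rephases $L_\mu$ and $L_\tau$. The $k$-dependent part of the $k$-th diagonal entry is

$$\tfrac23\,{\rm Re}\left[\left(\sqrt2\,Q_1e^{-i\varphi}+Q_2^*e^{2i\varphi}\right)\omega^{-k}\right].$$

A value of $\varphi$ for which this vanishes for all $k$ exists exactly when $2|Q_1|^2=|Q_2|^2$. This is Eq. (2.6).

The invariants of $M_R$ and its $\hat e\hat e$ component then give $M=u/3$ and

$$\sum_kv_k=\tfrac32\left(pu+q\cos2\beta-\tfrac u3\right),\qquad\sum_kv_k^2=1+\tfrac{u^2}3,\qquad v_1v_2v_3=\tfrac u3\left(\tfrac{u^2}9-1\right).$$

## Appendix B: Model parameters from oscillation data

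At $t=0$ the real matrix $\mathsf m=m_0PWP$ has eigenvalues $m_i$, and its eigenvectors have components $U_{ei}$ along $\hat e$. Let $s_1,s_2,s_3$ be the elementary symmetric polynomials of the $m_i$, let $k=1/r-1$, and define

$$d_1=\sum_iU_{ei}^2m_i,\qquad d_2=s_3\sum_i\frac{1-U_{ei}^2}{m_i},\qquad d_3=\sum_iU_{ei}^2m_i^2 .$$

We have $m_0W=P^{-1}\mathsf mP^{-1}$ and $P^{-2}=1+k\hat e\hat e^T$. The matrix $W$ has eigenvalues $(1,-1,\rho)$ exactly when its three invariants match:

$$s_1+kd_1=\rho m_0,\qquad s_2+kd_2=-m_0^2,\qquad(1+k)s_3=-\rho m_0^3 .$$

Hence $k$ solves $(s_1+kd_1)(s_2+kd_2)=(1+k)s_3$. We take the larger root, which then fixes $m_0$ and $\rho$. The $\hat e\hat e$ components of $W^2$ and $W$ determine $p$ and $\beta$:

$$1-p(1-\rho^2)=\frac{(1+k)(d_3+kd_1^2)}{m_0^2},\qquad p\rho+q\cos2\beta=\frac{(1+k)d_1}{m_0}.$$

Finally, Eq. (2.9) gives $u$. For the middle row of Table 2, in powers of meV,

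$$(s_1,s_2,s_3)=(54.669,\ 119.73,\ -4197.9),\qquad(d_1,d_2,d_3)=(-0.48384,\ -158.48,\ 132.03).$$

The effective Majorana mass is $m_{\beta\beta}=|d_1|$.

## Appendix C: Departure from maximal mixing

Reversing $t$ is equivalent to complex conjugation combined with $\mu\leftrightarrow\tau$. The masses and $|U_{ei}|$ are therefore even in $t$. Their shifts of order $t^2$ can be absorbed in the parameters, because the root in Table 2 is simple.

Let $U$ be the mixing matrix at $t=0$. Then $Z'=U^\dagger ZU$ is imaginary and antisymmetric, with $|Z'_{ij}|=|U_{ek}|$ for distinct $i,j,k$. To first order, Eq. (2.8) is diagonalized by $U(1+B)$ with $B_{ji}=tZ'_{ji}(m_i-m_j)/(m_i+m_j)$. It follows that

$$|U_{\mu i}|^2-|U_{\tau i}|^2=2t\sum_{j\ne i}U_{ek}^2\,\frac{m_i-m_j}{m_i+m_j}.$$

For $i=3$ this equals $1.659\,t$, to be compared with $-c_{13}^2\cos2\theta_{23}$. For $i=1$ it equals $-1.004\,t$, to be compared with

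$$(s_{12}^2-c_{12}^2s_{13}^2)\cos2\theta_{23}+s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta_{CP}.$$

These two relations give Eq. (4.2).

## Appendix D: Chemical equilibrium

We follow Ref. [22] and measure densities in units of $T^2/6$. Let $\Sigma=\sum_\alpha\mu_{L_\alpha}$. Sphalerons impose $\mu_Q=-\Sigma/9$, and the $\lambda_5$ interaction imposes $\mu_\eta=\mu_\Phi$. With all SM Yukawa interactions in equilibrium, hypercharge neutrality reads $6\mu_Q-2\Sigma+16\mu_\Phi=0$, so $\mu_\Phi=\Sigma/6$.

Using $B=12\mu_Q$, $L_\alpha=3\mu_{L_\alpha}-\mu_\Phi$ and $T\xi_\alpha=\mu_{L_\alpha}+\Sigma/6$, we obtain

$$L_\alpha-\frac B3=T\Big(3\xi_\alpha-\frac4{27}\sum_\beta\xi_\beta\Big),\qquad B=\frac8{23}(B-L).$$

In the dark sector, chirality flips occur at a rate of order $\alpha_Dm_\Psi^2/T\gg H$. Neutrality under $U(1)_D$ then gives $Tx_D=2\mu_\Psi=2\mu_S$, so $x_D=\xi_D$.

## Appendix E: The freeze-out function

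Integrating the asymptotic series of $K_1$ gives

$$F(z)=\sqrt{\frac\pi2}\,z^{5/2}e^{-z}\left(1+\frac{23}{8z}+\frac{537}{128z^2}+\frac{2.20}{z^3}+\dots\right).$$

An integration by parts in Eq. (3.7) gives $g(X)=\int_1^\infty z^{-2}e^{-XF(z)}dz$, up to terms of order $e^{-4X}$. The integrand is smooth, and the unit-step trapezoidal sum $\sum_{n\ge1}n^{-2}e^{-XF(n)}$ gives the values in Table 4.

| $X$ | 6.73 | 10 | 22.4 | 67.3 | 100 | 232 | 772 | 1000 | 2317 |
|---|---|---|---|---|---|---|---|---|---|
| $g$ | 0.1251 | 0.1168 | 0.1034 | 0.0900 | 0.0861 | 0.0789 | 0.0707 | 0.0692 | 0.0647 |

*Table 4: Values of $g(X)$ used in section 4.*
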